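\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\otA}{\otimes_{\A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\linv}[1]{(#1)_{\mathrm{l}}}

\title{Forms of Maximal Degree in Woronowicz' External Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Heckenberger states that, for a pair of bicovariant bimodules
with a left-covariant $\sigma$-metric, the left-invariant external algebras
are either infinite dimensional or end in the same degree with a
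one-dimensional component. A short proof is given. The antisymmetrizer is
applied to the product of a left-invariant form and a right-invariant
$1$-form, and coefficients are compared. Neither contractions nor the theory
of integrals are needed, and the metric serves only to compare the two
bimodules.
\end{abstract}

\section{Introduction}

Woronowicz \cite{W} attached to every bicovariant bimodule $\Gamma$ over a
Hopf algebra an external algebra $\Gamma^\wedge$, in which a braiding
$\sigma$ takes the place of the flip. Such an algebra may or may not have a
volume form. For the standard calculi at transcendental $q$ there is one on
$\mathrm{SL}_q(N)$ \cite{Sch}, whereas on $\mathrm{O}_q(N)$ there are nonzero
forms of every degree \cite{HSch}. Heckenberger
\cite[Theorem 5.1 and Corollary 5.1]{H} proved that nothing else can happen
for a pair $(\Gamma_+,\Gamma_-)$ with a left-covariant $\sigma$-metric: as
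soon as some nonzero left-invariant $n$-form is annihilated by all $1$-forms,
both external algebras end in degree $n$, and each has a unique left-invariant
$n$-form up to a scalar. His construction of Hodge operators rests on this
result.

We know of two ways to obtain the theorem. The proof in \cite{H} builds two
families of contractions from the metric, shows that they descend to the
external algebras, establishes their associativity, recursion formulas and
nondegeneracy, and then derives an exchange identity by two successive
inductions. The second way uses that the left-invariant part of
$\Gamma^\wedge$ is a Nichols algebra, hence a braided Hopf algebra (see
\cite{AG,M}), in which the given form is an integral. One then needs braided
versions of two classical theorems. The first is Sweedler's theorem \cite{Sw}
that a Hopf algebra containing a nonzero integral is finite dimensional
(cf.\ \cite[Remark 9.3]{B}). The second is the uniqueness of integrals due to
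Larson and Sweedler \cite{LS}, for which see \cite{T} and \cite{BKLT};
external algebras are treated in \cite[Section 7]{BKLT}. This way deals with
one bimodule at a time, so $\Gamma_+$ and $\Gamma_-$ must still be compared
afterwards.

The purpose of this note is to prove the theorem directly from the definitions
of $\sigma$ and of the antisymmetrizer. The point is to multiply the given
\emph{left}-invariant form by a \emph{right}-invariant $1$-form. On such
products $\sigma$ is the ordinary flip, and a single comparison of
coefficients does the work of the contraction calculus in the first approach,
and of the braided coproduct, the antipode and the two theorems on integrals
in the second. The idea that the tensor legs of an integral span the whole
algebra comes from the classical theory \cite{LS,Sw}, and multiplication in
the image of the antisymmetrizer is the quantum shuffle product of Rosso
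\cite{R}. Only the proof is claimed to be new.

Section \ref{sec-anti} collects the facts from \cite{W} that we use. In
Section \ref{sec-metric} we recall $\sigma$-metrics and compare the dimensions
of the two external algebras. Section \ref{sec-top} contains the main step
(Proposition \ref{p-top}), from which Heckenberger's results follow
(Theorem \ref{t-main} and Corollary \ref{c-main}). No result of \cite{H} is
used in the proofs.

In what follows $\A$ is a complex Hopf algebra with comultiplication
$\varDelta$, counit $\varepsilon$ and bijective antipode. We write
$\linv{\Gamma}$ for the space of left-invariant elements of a bicovariant
bimodule $\Gamma$, and call $\Gamma$ finite dimensional if $\linv{\Gamma}$ is.
Tensor powers of bimodules are taken over $\A$. If $f$ is defined on a product
of two bimodules, then $f_i$ denotes $f$ applied to the factors $i$ and $i+1$
of a longer product. Statements of \cite{H} are numbered as in the arXiv
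version.

\section{Antisymmetrizers}
\label{sec-anti}

The following basic facts are taken from \cite[Sections 2 and 3]{W}; see also
\cite[Chapter 13]{KS}. Let $\Gamma$ and $\Gamma'$ be bicovariant bimodules and
put $V=\linv{\Gamma}$.

\begin{itemize}
\item[(W1)]
Every vector space basis of $V$ is a basis of $\Gamma$ both as a left and as a
right $\A$-module. The same is true for the space of right-invariant elements.
If $(\theta_i)$ is a basis of $V$, then the products
$\theta_I=\theta_{i_1}\otA\dots\otA\theta_{i_k}$, where $I=(i_1,\dots,i_k)$
runs over the multi-indices of length $|I|=k$, form a basis of
$\linv{\Gamma^{\otimes k}}$. We identify this space with $V^{\otimes k}$ and
set $\theta_\emptyset=1$.

\item[(W2)]
There is a unique bimodule map $\sigma:\Gamma\otA\Gamma'\to\Gamma'\otA\Gamma$
such that
\[
\sigma(\theta\otA\rho)=\rho\otA\theta
\qquad\text{for left-invariant $\theta$ and right-invariant $\rho$.}
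\]
It is bicovariant and invertible, and it satisfies the braid relation.
\end{itemize}

For a permutation $p\in S_k$ with reduced expression $s_{i_1}\cdots s_{i_r}$
in the transpositions $s_i=(i,i+1)$ put
$\sigma_p=\sigma_{i_1}\cdots\sigma_{i_r}$. The antisymmetrizer of
$\Gamma^{\otimes k}$ is $A_k=\sum_{p\in S_k}\operatorname{sgn}(p)\sigma_p$,
with $A_0=A_1=\id$. The external algebra $\Gamma^\wedge$ is the quotient of
the tensor algebra with components
$\Gamma^{\wedge k}=\Gamma^{\otimes k}/\ker A_k$. Decomposing $S_{k+1}$ into
cosets of $S_k$ gives the usual recursion
\begin{equation}\label{eq-rec}
A_{k+1}=A_{k,1}(A_k\otA\id),\qquad
A_{k,1}=\sum_{j=0}^{k}(-1)^{k-j}\sigma_{j+1}\sigma_{j+2}\cdots\sigma_k,
\end{equation}
where the summand with $j=k$ is the identity.

The map $A_k$ induces an isomorphism of bicovariant bimodules from
$\Gamma^{\wedge k}$ onto $\im A_k$. It is left $\A$-linear and preserves
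$V^{\otimes k}$, so (W1) gives
\begin{equation}\label{eq-rank}
\linv{\Gamma^{\wedge k}}\cong A_k(V^{\otimes k}).
\end{equation}

\section{$\sigma$-Metrics}
\label{sec-metric}

Let $\Gamma_+$ and $\Gamma_-$ be finite dimensional bicovariant bimodules, and
put $V_\pm=\linv{\Gamma_\pm}$. We recall \cite[Definition 2.1]{H}.

\begin{defin}\label{d-metric}
A \emph{left-covariant $\sigma$-metric} of $(\Gamma_+,\Gamma_-)$ is a bimodule
map $g:(\Gamma_+\otA\Gamma_-)\oplus(\Gamma_-\otA\Gamma_+)\to\A$ which is
nondegenerate in each argument, satisfies $g\sigma=g$ and
$\varDelta g=(\id\otimes g)\varDelta_{\mathrm L}$ for the left coaction
$\varDelta_{\mathrm L}$, and obeys
\begin{equation}\label{eq-metric}
g_1\sigma_2^{\pm1}=g_2\sigma_1^{\mp1}
\quad\text{on }\Gamma_\tau\otA\Gamma_{\tau'}\otA\Gamma_{-\tau},
\qquad\tau,\tau'\in\{+,-\}.
\end{equation}
\end{defin}

We need the metric only for the next lemma, which is \cite[Corollary 4.1]{H}.
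The calculation (\ref{eq-four}) is that of \cite[Lemma 2.1]{H}; after it, one
only has to compare the ranks of a matrix and its transpose.

\begin{lemma}\label{l-dim}
If $(\Gamma_+,\Gamma_-)$ has a left-covariant $\sigma$-metric $g$, then
$\dim\linv{\Gamma_+^{\wedge k}}=\dim\linv{\Gamma_-^{\wedge k}}$ for all
$k\geq0$.
\end{lemma}

\begin{proof}
For $x\in V_+$ and $y\in V_-$ the element $a=g(x\otA y)$ satisfies
$\varDelta a=1\otimes a$, hence $a=\varepsilon(a)1$. Thus $g$ restricts to a
complex bilinear form on $V_+\times V_-$. This form is nondegenerate, because
$g$ is a nondegenerate bimodule map, $\Gamma_+=\A V_+$ and $\Gamma_-=V_-\A$.
Therefore
\[
\langle x_1\otimes\dots\otimes x_k,\;y_k\otimes\dots\otimes y_1\rangle
=\prod_{i=1}^k g(x_i\otA y_i)
\]
defines a nondegenerate pairing of $V_+^{\otimes k}$ and $V_-^{\otimes k}$.
On $\Gamma_+^{\otimes2}\otA\Gamma_-^{\otimes2}$ two applications of
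(\ref{eq-metric}) give
\begin{equation}\label{eq-four}
g_1g_2\sigma_1=g_1g_1\sigma_2^{-1}=g_1g_3\sigma_2^{-1}=g_1g_2\sigma_3 .
\end{equation}
This says that $\sigma$ on $V_-^{\otimes 2}$ is the transpose of $\sigma$ on
$V_+^{\otimes 2}$. For general $k$ it follows that $\sigma_i$ has transpose
$\sigma_{k-i}$. The assignment $s_i\mapsto s_{k-i}$ extends to a length
preserving antiautomorphism of $S_k$, so $A_k$ on $V_-^{\otimes k}$ is the
transpose of $A_k$ on $V_+^{\otimes k}$. The two maps have the same rank, and
(\ref{eq-rank}) gives the claim.
\end{proof}

\section{Forms of Maximal Degree}
\label{sec-top}

The main step concerns a single finite dimensional bicovariant bimodule
$\Gamma$, which need not carry a metric. Fix a basis $(\theta_i)$ of
$V=\linv{\Gamma}$.

\begin{prop}\label{p-top}
Let $\omega\in\linv{\Gamma^{\wedge n}}$ be nonzero, and suppose that
$\omega\wedge\rho=0$ for all $\rho\in\Gamma$. Then
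$\Gamma^{\wedge n}=\omega\A$.
\end{prop}

\begin{proof}
Let $\Omega\in V^{\otimes n}$ be the image of $\omega$ under $A_n$. Then
$\Omega\neq0$, and by (\ref{eq-rec}) the hypothesis reads
$A_{n,1}(\Omega\otA\rho)=0$ for all $\rho\in\Gamma$. For $0\leq k\leq n$ write
\[
\Omega=\sum_{|I|=n-k}\Omega_I\otA\theta_I
\quad\text{with }\Omega_I\in V^{\otimes k},
\qquad\text{and put}\qquad
M_k=\sum_{|I|=n-k}\Omega_I\A .
\]
We prove by induction that $\im A_k\subseteq M_k$. As $M_n=\Omega\A$, the case
$k=n$ is the assertion. For $k=0$ the $\Omega_I$ are complex numbers, not all
zero, so $M_0=\A$.

Let $k<n$. Separating the summands of $A_{n,1}$ with $j>k$ from those with
$j\leq k$ gives
\[
A_{n,1}=\id^{\otimes(k+1)}\otA A_{n-k-1,1}
+(-1)^{n-k}\bigl(A_{k,1}\otA\id^{\otimes(n-k)}\bigr)\,
\sigma_{k+1}\cdots\sigma_n .
\]
We apply this to $\Omega\otA\rho$ with $\rho$ \emph{right-invariant}. By (W2),
$\sigma_{k+1}\cdots\sigma_n$ sends $\Omega_I\otA\theta_I\otA\rho$ to
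$\Omega_I\otA\rho\otA\theta_I$ when $|I|=n-k$. Hence
\begin{equation}\label{eq-key}
0=\sum_{|J|=n-k-1}\Omega_J\otA A_{n-k-1,1}(\theta_J\otA\rho)
+(-1)^{n-k}\sum_{|I|=n-k}A_{k,1}(\Omega_I\otA\rho)\otA\theta_I .
\end{equation}
The $\theta_I$ with $|I|=n-k$ are a basis of the left module
$\Gamma^{\otimes(n-k)}$. So we can write
$A_{n-k-1,1}(\theta_J\otA\rho)=\sum_Ia_{JI}\theta_I$ with $a_{JI}\in\A$ and
compare the coefficients of $\theta_I$ in (\ref{eq-key}):
\begin{equation}\label{eq-coeff}
A_{k,1}(\Omega_I\otA\rho)=(-1)^{n-k-1}\sum_J\Omega_Ja_{JI}\in M_{k+1}.
\end{equation}
By (W1) the right-invariant elements generate $\Gamma$ as a right module, so
the elements $\Omega_I\otA\rho$ generate the right module $M_k\otA\Gamma$
(viewed inside $\Gamma^{\otimes(k+1)}$). Since $A_{k,1}$ is right $\A$-linear,
(\ref{eq-rec}), the induction hypothesis and (\ref{eq-coeff}) yield
\[
\im A_{k+1}=A_{k,1}(\im A_k\otA\Gamma)
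\subseteq A_{k,1}(M_k\otA\Gamma)\subseteq M_{k+1}.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 5.1]{H}. The hypothesis on $\omega$ is the
standing assumption (II) of \cite[Section 5]{H}.

\begin{thm}\label{t-main}
Let $\Gamma_+$ and $\Gamma_-$ be finite dimensional bicovariant bimodules
with a left-covariant $\sigma$-metric. Suppose that for some sign $\tau_0$ and
some $n\geq0$ there is a nonzero
$\omega\in\linv{\Gamma_{\tau_0}^{\wedge n}}$ with $\omega\wedge\rho=0$ for all
$\rho\in\Gamma_{\tau_0}$. Then, for both signs $\tau$,
\[
\dim\linv{\Gamma_\tau^{\wedge n}}=1
\qquad\text{and}\qquad
\Gamma_\tau^{\wedge k}=0\quad\text{for all }k>n.
\]
\end{thm}

\begin{proof}
Put $\Gamma=\Gamma_{\tau_0}$. Extend $\omega$ to a basis of
$\linv{\Gamma^{\wedge n}}$. By (W1) this is a basis of the right module
$\Gamma^{\wedge n}$, which equals $\omega\A$ by Proposition \ref{p-top}. So
the basis consists of $\omega$ alone. Moreover
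$\Gamma^{\wedge(n+1)}=\omega\A\wedge\Gamma=\omega\wedge\Gamma=0$, and then all
higher components vanish too. Lemma \ref{l-dim} and (W1) carry both statements
over to $\Gamma_{-\tau_0}$.
\end{proof}

\begin{rem}
Assumption (I) of \cite[Section 5]{H} on one-dimensional corepresentations is
not needed, as is already noted there. We have also not used that $n$ is
minimal or that $g\sigma=g$, and the conclusion for $\tau=\tau_0$ was obtained
without the metric.
\end{rem}

\begin{cor}\label{c-main}
Let $\Gamma_+$ and $\Gamma_-$ be finite dimensional bicovariant bimodules
with a left-covariant $\sigma$-metric. Then exactly one of the following
holds.
\begin{itemize}
\item[\textup{(i)}]
The algebras $\Gamma_+^\wedge$ and $\Gamma_-^\wedge$ have the same finite
maximal degree, and in that degree each has a one-dimensional space of
left-invariant forms.
\item[\textup{(ii)}]
For both signs $\tau$ the space $\linv{\Gamma_\tau^\wedge}$ is infinite
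dimensional, and for every $k\geq0$ and every nonzero
$\omega\in\linv{\Gamma_\tau^{\wedge k}}$ there is a $\rho\in\Gamma_\tau$ with
$\omega\wedge\rho\neq0$.
\end{itemize}
\end{cor}

\begin{proof}
The two cases exclude each other. If a form as in Theorem \ref{t-main} exists,
then (i) holds. Otherwise every nonzero
$\omega\in\linv{\Gamma_\tau^{\wedge k}}$ has $\omega\wedge\rho\neq0$ for some
$\rho$. Since $\Gamma_\tau=V_\tau\A$, we may take $\rho$ left-invariant.
Starting from $\omega=1$, we obtain nonzero left-invariant forms of all
degrees, which proves (ii).
\end{proof}

\begin{rems}
1. Equation (\ref{eq-key}) plays the role of the identity
$\varDelta(\Lambda h)=\varepsilon(h)\varDelta(\Lambda)$ for a right integral
$\Lambda$ in a Hopf algebra. In the classical argument one solves this
identity for the first tensor leg by means of the antipode. Here the
right-invariance of $\rho$ puts it in solved form from the start.

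2. The braid relation alone would not suffice. The identity map of
$V\otimes V$ is a braiding with $A_2=0$, and its external algebra $\C\oplus V$
has a top component of dimension $\dim V$. What excludes such examples is that
$\Gamma$ is generated by elements $\rho$ for which $\sigma$ is the flip on
$V\otimes\rho$.
\end{rems}

\end{document}
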